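\documentclass{siamart220329}
\usepackage{mathrsfs,amsfonts}
\newsiamremark{remark}{Remark}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\sE{\mathscr{E}}
\def\sF{\mathscr{F}}
\def\sK{\mathscr{K}}
\def\sL{\mathscr{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{Fields of Cyclic Resultants and the Sturmfels--Zworski Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $m$-th cyclic resultant of a polynomial $f(t)$ is its resultant with $t^m-1$. We prove the conjecture of Sturmfels and Zworski that a generic monic polynomial of degree $d$ is determined by its first $d+1$ cyclic resultants, and a generic monic reciprocal polynomial of even degree $d$ by its first $d/2+1$. Both counts are optimal as soon as the polynomial has three free coefficients; the earlier bounds were exponential in $d$. More generally, for $n$ free coefficients, any $n+1$ cyclic resultants whose indices have no common factor generate the field of rational functions in the coefficients.
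\end{abstract}

\section{Introduction}

\subsection{Cyclic Resultants}

Let $f=a_0\prod_{i\in[d]}(t-\alpha_i)$ be a complex polynomial of degree $d$, where $[d]$ stands for $\{1,\dots,d\}$. Its \emph{cyclic resultants} are the numbers
\begin{equation*}
r_m(f)=\Res(f,t^m-1)=a_0^m\prod_{i\in[d]}(\alpha_i^m-1),\qquad m\ge 1,
\end{equation*}
and the problem we study is to recover $f$ from them. Call $f$ \emph{reciprocal} if $t^df(1/t)=f(t)$. Fried \cite{Fried} proved that a real reciprocal polynomial of even degree with no vanishing cyclic resultant is determined, up to sign, by the infinite sequence $|r_m(f)|$. Hillar \cite{Hillar} described all coincidences between such sequences; in particular, the infinite sequence $r_m(f)$ determines a generic monic polynomial.

In many situations the cyclic resultants are what one can observe. Their absolute values count the periodic points of an endomorphism of a torus, and they are the orders of the first homology groups of the cyclic branched covers of a knot \cite{Fox}. They count the points of an abelian variety over the extensions of a finite field, which is the basis of Kedlaya's quantum algorithm for zeta functions \cite{Kedlaya}. In inverse spectral theory the trace formula provides the numbers $|\det(I-S^m)|$ for the linearized Poincar\'e map $S$ of a closed orbit, and from these one wants the eigenvalues of $S$ \cite{DG,ISZ}.

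\subsection{Motivation}

In practice only finitely many resultants are available, so one needs to know how many suffice. We consider two families, each with $n$ free coefficients $a=(a_1,\dots,a_n)$:
\begin{align*}
\cP_n:&\quad f=t^n+a_1t^{n-1}+\cdots+a_n,\\
\cR_n:&\quad f=t^{2n}+a_1t^{2n-1}+\cdots+a_nt^n+\cdots+a_1t+1.
\end{align*}
These are the monic polynomials of degree $n$ and the monic reciprocal polynomials of degree $2n$. The conjecture of Sturmfels and Zworski, recorded in \cite{Hillar,HL}, is that $r_1,\dots,r_{n+1}$ determine a generic member of either family. It was checked by computer in small degrees. Hillar and Levine \cite{HL} proved that the first $2^{n+1}$ resultants suffice for $\cP_n$, and the first $2\cdot 3^n$ for $\cR_n$; we know of no better general bounds. A linear bound is available for Weil polynomials \cite{Kedlaya}, but it depends on knowing the absolute values of the roots.

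Liang, Lu, Tsakiris and Zhi \cite{LLTZ} recently solved a problem of the same shape in unlabeled sensing, where $n+1$ power sums have to single out one vector of $n$ unknowns. Their idea was to replace uniqueness by an equality of fields. The first $n$ measurements define a finite extension of known degree, and the last one is shown to be a primitive element of it. We carry out this program for cyclic resultants.

\subsection{Contributions}

Throughout, \emph{generic} means outside a proper Zariski closed subset, and $\varphi$ is Euler's function. We settle the conjecture in the following form.

\begin{theorem}\label{thm:main}
Fix one of the families $\cP_n,\cR_n$, and let $f^*$ be a generic member of it.
\begin{enumerate}
\item The only member $f$ of the family with $r_m(f)=r_m(f^*)$ for all $m\in[n+1]$ is $f^*$.
\item This remains true if only $r_m(f)=\pm r_m(f^*)$ is required, and if $[n+1]$ is replaced by any fixed finite set of at least $n+1$ positive integers with greatest common divisor $1$.
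\item Exactly $\varphi(1)\varphi(2)\cdots\varphi(n)$ members of the family have the same first $n$ cyclic resultants as $f^*$. Hence $n+1$ cannot be lowered in part (1) when $n\ge3$.
\end{enumerate}
\end{theorem}

Because signs are not needed, the theorem applies to the data that arise in geometry. For example, the spectrum of a generic real symplectic $2n\times 2n$ matrix $S$ is determined by $|\det(I-S^m)|$ for $m\in[n+1]$. Genericity cannot be dropped, even for reciprocal polynomials whose cyclic resultants are all non-zero (Remark \ref{rem:example}). We do not determine how many resultants are needed for \emph{every} such polynomial.

Now regard the $a_i$ as indeterminates, so that each $r_m$ is an element of the field $\sE=\CC(a)$. For a finite set $M$ of positive integers and an integer $\nu\ge1$, put $\sF_{M,\nu}=\CC(r_m^\nu:\,m\in M)$. Uniqueness will follow from the next statement.

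\begin{theorem}\label{thm:fields}
Let $M$ have at least $n+1$ elements. For either family and for every $\nu\geq1$, the equality $\sF_{M,\nu}=\sE$ holds if and only if $\gcd(M)=1$.
\end{theorem}

The same method treats Alexander polynomials of knots and non-monic polynomials. As a by-product it also proves Conjecture 6 of \cite{MSW} on power sums. These results are in Section \ref{sec:related}.

From \cite{LLTZ} we take the tower of fields, the use of a regular sequence to find its degree, and the passage from an equality of fields to uniqueness. The proof of primitivity in \cite{LLTZ} specializes a generic sensing matrix, and our problem has no such parameter. Instead we compare two conjugate solutions through their differentials (Proposition \ref{prp:matching}). Two classical ideas enter here. One is to study the preimages of a point by means of the tangent hyperplane at that point, as in Andreotti's proof of Torelli's theorem \cite{Andreotti} and in the theory of secant varieties \cite{CC}. The other is the converse of Abel's theorem, which goes back to Lie and Wirtinger; see \cite{Griffiths}. Lemma \ref{lem:abel} is an algebraic version of it for rational curves. We prove that lemma in full, using the degeneration to a simply tangent hyperplane that is familiar from the uniform position theorem \cite[Chapter III]{ACGH}.

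\section{The Field Extension $\sF_n\subseteq\sE$}

Write $\sF_n=\CC(r_1,\dots,r_n)$. In this section we compute the degree of $\sE$ over $\sF_n$, for both families at once.

\begin{proposition}\label{prp:degree}
The extension $\sF_n\subseteq\sE$ is finite of degree $\varphi(1)\cdots\varphi(n)$.
\end{proposition}

Let $\rho_m=\prod_\zeta f(\zeta)$, where $\zeta$ runs over the primitive $m$-th roots of unity. Each $f(\zeta)$ is a non-constant affine function of $a$, so $\rho_m\in\CC[a]$ has degree $\varphi(m)$. Moreover
\begin{equation}\label{eq:divisors}
r_m=\pm\prod_{l\mid m}\rho_l,
\end{equation}
with a sign that depends only on $m$ and $\deg f$. Therefore $\sF_n=\CC(\rho_1,\dots,\rho_n)$.

\begin{lemma}\label{lem:regular}
The top-degree forms of $\rho_1,\dots,\rho_n$ have no common zero other than $a=0$; that is, they form a regular sequence of $\CC[a]$.
\end{lemma}
\begin{proof}
Let $g$ be the part of $f$ that is linear in $a$. The top-degree form of $\rho_m$ is $\prod_\zeta g(\zeta)$. So at a common zero, $g$ vanishes at some primitive $m$-th root of unity $\zeta_m$ for each $m\in[n]$. For $\cP_n$ we have $\deg g\le n-1$ and the $\zeta_m$ are distinct, hence $g=0$. For $\cR_n$ we have $g=t^nG(t+t^{-1})$ with $\deg G\le n-1$, and $G$ vanishes at the $n$ distinct numbers $\zeta_m+\zeta_m^{-1}$; again $g=0$.
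\end{proof}

\begin{proof}(Proposition \ref{prp:degree})
Let $b\in\CC^n$. By Lemma \ref{lem:regular} the system $\rho_m=b_m$, $m\in[n]$, has no solutions at infinity. By B\'ezout's theorem it has exactly $\varphi(1)\cdots\varphi(n)$ solutions, counted with multiplicity. Thus $(\rho_1,\dots,\rho_n):\CC^n\to\CC^n$ is surjective with finite fibers. In characteristic zero its generic fiber is reduced, and the cardinality of that fiber is $[\sE:\sF_n]$.
\end{proof}

\section{Differentials of Conjugate Solutions}

Let $\Omega$ be an algebraically closed field containing $\CC$, and let $\dd$ be the universal derivation of $\Omega$ over $\CC$. Recall that the differentials of finitely many elements span an $\Omega$-vector space whose dimension is the transcendence degree of those elements over $\CC$. In particular, $\dd z=0$ if and only if $z\in\CC$. Algebraic independence is meant over $\CC$ unless another field is named. The goal of this section is to show that $n+1$ identities between sums of $n$ differentials can only hold term by term.

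\begin{proposition}\label{prp:matching}
Let $V\subset\CC(t)$ be a $\CC$-vector space of dimension at least $n+1$. Let $x_1,\dots,x_n\in\Omega$ be algebraically independent, and let $y_1,\dots,y_n\in\Omega$ be such that no $y_i$ is a pole of a member of $V$. Suppose that
\begin{equation}\label{eq:sums}
\sum_{i\in[n]}h(x_i)\,\dd x_i=\sum_{i\in[n]}h(y_i)\,\dd y_i\qquad\text{for all }h\in V.
\end{equation}
Then the $y_i$ are algebraically independent, and they can be renumbered so that $h(x_i)\,\dd x_i=h(y_i)\,\dd y_i$ for all $h\in V$ and all $i\in[n]$.
\end{proposition}

We prepare the proof with three lemmas, which share the following setting. Let $n\ge2$. Let $v_0,\dots,v_n\in\CC[T]$ be linearly independent polynomials with no common root, such that the ratios $v_j/v_0$ generate $\CC(T)$. Write $v=(v_0,\dots,v_n)$ and $N=\max_j\deg v_j$, so that $N\ge n\geq2$. Since $T$ is a rational function of the ratios, in any field containing $\CC$ we have
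\begin{equation}\label{eq:birational}
z,z'\notin\CC\ \text{ and }\ v(z),v(z')\text{ proportional}\quad\Longrightarrow\quad z=z'.
\end{equation}
Let $c_1,\dots,c_n\in\Omega$ be algebraically independent, put $c=(1,c_1,\dots,c_n)$, and set
\begin{equation*}
P(T)=c\cdot v(T)=v_0(T)+c_1v_1(T)+\cdots+c_nv_n(T).
\end{equation*}

\begin{lemma}\label{lem:roots}
The polynomial $P$ has $N$ distinct roots $s_1,\dots,s_N\in\Omega$, any two of which are algebraically independent. Their differentials satisfy
\begin{equation}\label{eq:ds}
P'(s_k)\,\dd s_k=-\sum_{j\in[n]}v_j(s_k)\,\dd c_j.
\end{equation}
\end{lemma}
\begin{proof}
We have $c\cdot w\ne0$ for every non-zero $w\in\CC^{n+1}$. Taking for $w$ the vector of coefficients of $T^N$ in $v$, and then $w=v(z)$ with $z\in\CC$, we see that $P$ has degree $N$ and no root in $\CC$. Differentiating $P(s_k)=0$ gives \eqref{eq:ds}. Its right-hand side is non-zero, because $v_1(s_k)\ne0$ and the $\dd c_j$ are independent. So the roots are simple.

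For $k\ne l$, the vectors $v(s_k),v(s_l)$ are linearly independent by \eqref{eq:birational}. Hence $c$ satisfies two independent linear equations over $\CC(s_k,s_l)$, and its transcendence degree over that field is at most $n-2$. This forces $\CC(s_k,s_l)$ to have transcendence degree $2$.
\end{proof}

The next lemma lets two prescribed roots collide while the others stay apart. In it, $s$ is an indeterminate.

\begin{lemma}\label{lem:valuation}
Let $\sL$ be a finite extension of $\CC(s)$, let $k\neq l$, and let $\iota_k,\iota_l:\sL\to\Omega$ be $\CC$-embeddings with $\iota_k(s)=s_k$ and $\iota_l(s)=s_l$. There is a valuation ring $\cO$ of $\Omega$, whose residue field contains $\sL$, with the following properties.
\begin{enumerate}
\item For every $F\in\sL$, both $\iota_k(F)$ and $\iota_l(F)$ lie in $\cO$ and have residue $F$.
\item All $c_j$ lie in $\cO$. The reduction $\bar P$ of $P$ has degree $N$ and no root in $\CC$. It has $s$ as a root of multiplicity exactly two, and its other roots are simple.
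\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the smooth projective curve with function field $\sL$. As $s_k,s_l$ are algebraically independent, the compositum $\sK$ of $\iota_k(\sL)$ and $\iota_l(\sL)$ is the function field of $Y\times Y$. The local ring $\cO_0$ of the diagonal is a valuation ring of $\sK$ with residue field $\sL$, and it satisfies (1).

The vector $c$ satisfies the linear equations
\begin{equation*}
c\cdot v(s_k)=0,\qquad c\cdot\frac{v(s_k)-v(s_l)}{s_k-s_l}=0.
\end{equation*}
Their coefficient vectors have entries in $\cO_0$ and reduce to $v(s)$ and $v'(s)$. Since $v_1v_2'-v_2v_1'\ne0$, we can solve for $c_1,c_2$ as affine functions of $c_3,\dots,c_n$ with coefficients in $\cO_0$. Counting transcendence degrees shows that $c_3,\dots,c_n$ are algebraically independent over $\sK$. Extend $\cO_0$ to $\sK(c_3,\dots,c_n)$ by the Gauss valuation, and then arbitrarily to a valuation ring $\cO$ of $\Omega$. Denote residues by a bar. Then $\bar c_3,\dots,\bar c_n$ are algebraically independent over $\sL$, we have $\bar c_1,\bar c_2\in\CC(s,\bar c_3,\dots,\bar c_n)$, and
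\begin{equation*}
\bar P(s)=\bar P'(s)=0.
\end{equation*}

The polynomial $\bar P$ is non-zero because the $v_j$ are linearly independent. So $s$ is algebraic over $\CC(\bar c)$, and $\CC(\bar c)$ has transcendence degree $n-1$. We now take differentials in the residue field. Up to a scalar, there is exactly one linear relation among $\dd\bar c_1,\dots,\dd\bar c_n$. Differentiating $\bar P(s)=0$ shows that this relation is $\sum_{j\in[n]}v_j(s)\,\dd\bar c_j=0$. Since $\bar c_0=1$, it follows that for any vector $w=(w_0,\dots,w_n)$ over the residue field,
\begin{equation}\label{eq:tangent}
\bar c\cdot w=0\ \text{ and }\ \sum_{j\in[n]}w_j\,\dd\bar c_j=0\quad\Longrightarrow\quad w\text{ is a multiple of }v(s).
\end{equation}

We use \eqref{eq:tangent} three times. First, let $0\ne w\in\CC^{n+1}$ satisfy $\bar c\cdot w=0$. Differentiating gives the second condition of \eqref{eq:tangent}, so $v(s)$ is proportional to a constant vector, which is false. As in Lemma \ref{lem:roots}, we conclude that $\bar P$ has degree $N$ and no root in $\CC$. Second, let $z$ be a multiple root of $\bar P$. Differentiating $\bar P(z)=0$ shows that $w=v(z)$ satisfies both conditions, and then $z=s$ by \eqref{eq:birational}. Third, suppose that $\bar P''(s)=0$. Differentiating $\bar P'(s)=0$ shows that $w=v'(s)$ satisfies both conditions. Then $v_1/v_0$ has derivative zero, which is false.
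\end{proof}

\begin{lemma}\label{lem:abel}
For each $k\in[N]$ let $f_k\in\Omega$ be algebraic over $\CC(s_k)$, and suppose that $\sum_{k\in[N]}f_k\,\dd s_k=0$. Then there is a single rational function $F\in\CC(s)$ such that $f_k=F(s_k)$ for all $k$.
\end{lemma}
\begin{proof}
Substituting \eqref{eq:ds} and taking the coefficient of $\dd c_1$, we get
\begin{equation}\label{eq:residues}
\sum_{p\in[N]}\frac{f_p\,v_1(s_p)}{P'(s_p)}=0.
\end{equation}
Choose a finite Galois extension $\sL$ of $\CC(s)$ so large that, for each $k$, the image of any $\CC$-embedding $\iota_k:\sL\to\Omega$ with $\iota_k(s)=s_k$ contains $f_k$. Fix $k\neq l$ and any two such embeddings $\iota_k,\iota_l$. Put $F_k=\iota_k^{-1}(f_k)$ and $F_l=\iota_l^{-1}(f_l)$. We claim that $F_k=F_l$.

Let $\cO$ be as in Lemma \ref{lem:valuation}. The leading coefficient of $P$ is a unit of $\cO$. Hence all $s_p$ lie in $\cO$, and their residues are the roots of $\bar P$, with multiplicities. Let $p\ne k,l$. Then $\bar s_p$ is a simple root of $\bar P$, so $P'(s_p)$ is a unit. Also $\bar s_p\notin\CC$, so the valuation is trivial on $\CC(s_p)$ and on its algebraic extensions; thus $f_p\in\cO$. Therefore the $p$-th term of \eqref{eq:residues} lies in $\cO$.

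Write $P=(T-s_k)(T-s_l)Q$. Then $\bar Q(s)\ne0$, and
\begin{equation*}
P'(s_k)=(s_k-s_l)Q(s_k),\qquad P'(s_l)=-(s_k-s_l)Q(s_l).
\end{equation*}
Multiply \eqref{eq:residues} by $s_k-s_l$, whose residue is zero, and reduce. What remains is $(F_k-F_l)\,v_1(s)/\bar Q(s)=0$, which proves the claim.

Now keep $\iota_l$ fixed and compose $\iota_k$ with the automorphisms of $\sL$ over $\CC(s)$. The claim shows that $F_k$ is fixed by all of them, so $F_k\in\CC(s)$. It also shows that $F_k$ does not depend on $k$.
\end{proof}

With these lemmas in hand we return to the proposition.

\begin{proof}(Proposition \ref{prp:matching})
For $n=1$ the statement is immediate, so let $n\geq2$. Choose linearly independent $h_0,\dots,h_n\in V$. Since the $x_i$ are algebraically independent, every maximal minor of the $(n+1)\times n$ matrix $(h_j(x_i))$ is non-zero. Hence the left-hand sides of \eqref{eq:sums} for $h_0,\dots,h_n$ span a space of dimension $n$. So the $\dd y_i$ are linearly independent, and the $y_i$ are algebraically independent.

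Let $c=(c_0,\dots,c_n)$ with $c_0=1$ be the solution of $\sum_jc_jh_j(x_i)=0$, $i\in[n]$. The corresponding linear combination of the equations \eqref{eq:sums} reads
\begin{equation*}
0=\sum_{i\in[n]}\Big(\sum_jc_jh_j(y_i)\Big)\dd y_i .
\end{equation*}
Thus all $x_i$ and all $y_i$ are zeros of the same non-zero rational function $\sum_jc_jh_j(t)$. In particular the $x_i$ are algebraic over $\CC(c)$, and so $c_1,\dots,c_n$ are algebraically independent.

By L\"uroth's theorem the ratios $h_j/h_0$ generate a field $\CC(\vartheta)$ with $\vartheta\in\CC(t)$ non-constant. Write $h_j=\lambda\,v_j(\vartheta)$, where $\lambda\in\CC(t)$ and the $v_j$ are polynomials with no common root. We are now in the setting of the three lemmas. Each $\vartheta(x_i)$ and each $\vartheta(y_i)$ is one of the roots $s_1,\dots,s_N$ of $P$. We say that $z$ \emph{lies over} $s_k$ if $\vartheta(z)=s_k$. By algebraic independence, at most one $x_i$ and at most one $y_i$ lie over each $s_k$. Let $\varepsilon_k$ be the number of $x_i$ over $s_k$ minus the number of $y_i$ over $s_k$. Then $\sum_k\varepsilon_k=0$.

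Take any non-zero $h\in V$ and put $\mu=h/\vartheta'$, so that $h(z)\,\dd z=\mu(z)\,\dd s_k$ whenever $z$ lies over $s_k$. Equation \eqref{eq:sums} becomes $\sum_kf_k\,\dd s_k=0$, where
\begin{equation*}
f_k=\sum_{x_i\text{ over }s_k}\mu(x_i)\ -\sum_{y_i\text{ over }s_k}\mu(y_i)
\end{equation*}
is algebraic over $\CC(s_k)$. By Lemma \ref{lem:abel}, $f_k=F(s_k)$ for one rational function $F$.

Define $\tau\in\CC(s)$ by
\begin{equation*}
\tau(\vartheta)=\frac{\Tr_{\CC(t)/\CC(\vartheta)}(\mu)}{[\CC(t):\CC(\vartheta)]}.
\end{equation*}
On the algebraic closure of $\CC(s_k)$ consider the normalized trace, which sends an element to the average of its conjugates over $\CC(s_k)$. It is additive, it fixes $F(s_k)$, and it sends $\mu(z)$ to $\tau(s_k)$ for every $z$ over $s_k$. Applying it to $f_k$ gives $F(s_k)=\varepsilon_k\tau(s_k)$. As $s_k\notin\CC$, this means that $F=\varepsilon_k\tau$ in $\CC(s)$, for every $k$. Summing over $k$ yields $NF=0$. Hence all $f_k$ vanish.

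Since $\mu$ is non-zero at every $x_i$ and $y_i$, some $x_i$ lies over $s_k$ if and only if some $y_i$ does. Renumber the $y_i$ so that $\vartheta(x_i)=\vartheta(y_i)$; this numbering does not depend on $h$. The vanishing of the $f_k$ now says that $h(x_i)\,\dd x_i=h(y_i)\,\dd y_i$ for all $i$.
\end{proof}

\section{The Field Extension $\sF_{M,\nu}\subseteq\sE$}

In this section we prove Theorem \ref{thm:fields} and deduce Theorem \ref{thm:main}. Let $x_1,\dots,x_n$ be indeterminates and let $\Omega$ be an algebraic closure of $\CC(x_1,\dots,x_n)$. We write the general member of $\cP_n$ as $\prod_i(t-x_i)$ and that of $\cR_n$ as $\prod_i(t^2-x_it+1)$. In both cases $\sE$ becomes the field of symmetric rational functions in the $x_i$, and
\begin{equation*}
r_m=\prod_{i\in[n]}u_m(x_i),\qquad
u_m(x)=\begin{cases}x^m-1&\text{for }\cP_n,\\ 2-C_m(x)&\text{for }\cR_n.\end{cases}
\end{equation*}
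Here $C_m$ is the polynomial of degree $m$ with $C_m(t+t^{-1})=t^m+t^{-m}$.

We first turn Proposition \ref{prp:matching} into a criterion for such products to generate $\sE$. Call a set $U$ of non-zero rational functions \emph{rigid} if the following holds: whenever $x,y\in\Omega\setminus\CC$ and $u(y)/u(x)\in\CC$ for all $u\in U$, we have $y=x$.

\begin{lemma}\label{lem:criterion}
Let $U\subset\CC(t)$ be rigid, and suppose that the functions $u'/u$, $u\in U$, span a space of dimension at least $n+1$. Then for every $\nu\ge1$ the products $\prod_{i\in[n]}u(x_i)^\nu$, $u\in U$, generate $\sE$ over $\CC$.
\end{lemma}
\begin{proof}
Let $\sF\subseteq\sE$ be the field that they generate. Let $\sigma$ be an automorphism of $\Omega$ over $\sF$, and put $y_i=\sigma(x_i)$. Then $\prod_iu(y_i)^\nu=\prod_iu(x_i)^\nu$ for all $u\in U$. Logarithmic differentiation gives \eqref{eq:sums} for the span $V$ of the $u'/u$. By Proposition \ref{prp:matching}, after renumbering, $u(y_i)/u(x_i)$ has differential zero for all $u$ and $i$, and so it lies in $\CC$. Rigidity gives $y_i=x_i$. Thus $\sigma$ permutes the $x_i$, and it fixes $\sE$ pointwise. Since $\Omega$ is algebraically closed of characteristic zero, the elements fixed by all such $\sigma$ are exactly those of $\sF$. Hence $\sE=\sF$.
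\end{proof}

It remains to check the two hypotheses for the $u_m$. The roots of $u_m$ are the numbers $\zeta$ for $\cP_n$, and $\zeta+\zeta^{-1}$ for $\cR_n$, where $\zeta^m=1$.

\begin{lemma}\label{lem:independent}
The functions $u_m'/u_m$, $m\ge1$, are linearly independent over $\CC$.
\end{lemma}
\begin{proof}
A primitive $m$-th root of unity gives a root of $u_m$ that is not a root of $u_l$ for any $l<m$. So $u_m'/u_m$ has a pole that none of its predecessors has.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $M$ has at least two elements and $\gcd(M)=1$, then $\{u_m:\,m\in M\}$ is rigid.
\end{lemma}
\begin{proof}
Since $\gcd(M)=1$, the $u_m$ with $m\in M$ have exactly one common root $\xi$, namely $\xi=1$ for $\cP_n$ and $\xi=2$ for $\cR_n$. It is a simple root of each $u_m$, because $u_m'(\xi)$ equals $m$ in the first case and $-m^2$ in the second. Let $\sK=\CC(u_m:\,m\in M)\subseteq\CC(t)$. The place $t=\xi$ is the only place of $\CC(t)$ above its restriction to $\sK$, and it is unramified. Hence $\sK=\CC(t)$.

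Suppose that $x,y\in\Omega\setminus\CC$ and $u_m(y)=\kappa_mu_m(x)$ with $\kappa_m\in\CC$ for all $m\in M$. By the previous paragraph $\CC(y)=\CC(x)$. So $y=\gamma(x)$ for a M\"obius transformation $\gamma$, and $u_m\circ\gamma=\kappa_mu_m$. Then $\gamma$ fixes the only pole $\infty$ and the only common root $\xi$ of the $u_m$. Pick $m\ge2$ in $M$. The affine map $\gamma$ permutes the roots of $u_m$ and preserves their multiplicities, so it fixes their mean. This mean is $0$, since $u_m$ has no term of degree $m-1$. Having three fixed points, $\gamma$ is the identity.
\end{proof}

\begin{proof}(Theorem \ref{thm:fields})
If $\gcd(M)=1$, then Lemmas \ref{lem:criterion}, \ref{lem:independent} and \ref{lem:rigid} give $\sF_{M,\nu}=\sE$. Suppose that $\gcd(M)=\delta>1$, and let $\zeta$ be a primitive $\delta$-th root of unity. Replace a root $\alpha$ of the general member $f$ by $\zeta\alpha$; for $\cR_n$, also replace $\alpha^{-1}$ by $(\zeta\alpha)^{-1}$. This is induced by an automorphism of $\Omega$ that changes $f$ and fixes $r_m$ for all $m\in M$. So $\sF_{M,\nu}\neq\sE$.
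\end{proof}

Together with Proposition \ref{prp:degree}, this shows that $r_{n+1}$ is a primitive element of $\sE$ over $\sF_n$, with minimal polynomial of degree $\varphi(1)\cdots\varphi(n)$. The conjecture now follows by the argument that concludes \cite{LLTZ}.

\begin{proof}(Theorem \ref{thm:main})
Let $M$ be as in part (2), and write $R=(r_m^2)_{m\in M}$. By Theorem \ref{thm:fields} with $\nu=2$, there are polynomials $A_i,B_i$ such that
\begin{equation}\label{eq:inversion}
a_i\,B_i(R)=A_i(R)\quad\text{and}\quad B_i(R)\ne0\qquad\text{in }\CC[a],\quad i\in[n].
\end{equation}
Let $f^*$ lie outside the hypersurface $\prod_iB_i(R)=0$, and let $f$ be any member of the family with $R(f)=R(f^*)$. Evaluating \eqref{eq:inversion} at $f$ and at $f^*$ shows that their $i$-th coefficients both equal $A_i(R(f^*))/B_i(R(f^*))$. This proves parts (1) and (2).

For part (3), note that no $\rho_m(f^*)$ with $m\in[n]$ vanishes when $f^*$ is generic. By \eqref{eq:divisors}, prescribing $r_1,\dots,r_n$ is then the same as prescribing $\rho_1,\dots,\rho_n$. The number of solutions was found in the proof of Proposition \ref{prp:degree}.
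\end{proof}

\begin{remark}
The identity in \eqref{eq:inversion} is linear in the coefficients of $A_i$ and $B_i$, and the $r_m$ have integer coefficients. Expanding in a basis of $\CC$ over $\QQ$, we may take $A_i,B_i$ with rational coefficients. So parts (1) and (2) of Theorem \ref{thm:main} hold over every field of characteristic zero.
\end{remark}

\begin{remark}\label{rem:example}
Consider the following two members of $\cR_3$:
\begin{equation*}
f=t^6+3t^4+4t^3+3t^2+1,\qquad g=t^6+2t^5+3t^4+3t^2+2t+1.
\end{equation*}
At $t=1,\,-1,\,e^{2\pi\sqrt{-1}/3},\,\sqrt{-1}$ the values of $f$ are $12,\,4,\,3,\,-4\sqrt{-1}$, and those of $g$ are $12,\,4,\,-3,\,4\sqrt{-1}$. So both have $(r_1,r_2,r_3,r_4)=(12,48,108,768)$. With $x=t+t^{-1}$ we have $f=t^3(x^3+4)$ and $g=t^3(x^3+2x^2-4)$. Both cubics are irreducible over $\QQ$ and have non-real roots, so neither $f$ nor $g$ vanishes at a root of unity. Thus the statement for reciprocal polynomials is false if genericity is replaced by the non-vanishing of all cyclic resultants.
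\end{remark}

\section{Three Related Fields}\label{sec:related}

We close with three further consequences of Proposition \ref{prp:matching}.

The first concerns knots. An Alexander polynomial of degree $2n$ can be normalized to be reciprocal with $f(1)=1$; it need not be monic. When $r_m(f)\neq0$, the first homology group of the $m$-fold cyclic branched cover of the knot has order $|r_m(f)|$ \cite{Fox}. So the covers of degrees $2,\dots,n+2$ determine a generic Alexander polynomial of degree $2n$, in the following sense.

\begin{theorem}
Among the reciprocal polynomials of degree $2n$ with $f(1)=1$, a generic one is determined by $r_2^2,\dots,r_{n+2}^2$.
\end{theorem}
\begin{proof}
Such a polynomial has the form $f=\prod_{i\in[n]}\big(t+x_i(t-1)^2\big)$, and its coefficients generate the field of symmetric functions in the $x_i$. We have
\begin{equation*}
r_m=\pm\prod_{i\in[n]}u_m(x_i),\qquad u_m(x)=\prod_{\zeta^m=1}\big(1-(2-\zeta-\zeta^{-1})x\big).
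\end{equation*}
For $m\ge2$, each $u_m$ has a root that its predecessors lack. So the $n+1$ functions $u_m'/u_m$, $2\le m\le n+2$, are linearly independent. Next, $u_2=1-4x$ and $u_3=(1-3x)^2$. If $u_2(y)/u_2(x)$ and $u_3(y)/u_3(x)$ are constants, then $y$ is an affine function of $x$ that fixes $1/4$ and $1/3$, whence $y=x$. Lemma \ref{lem:criterion} with $\nu=2$ therefore applies, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

Without a normalization, uniqueness fails. Replacing a factor $t-\alpha$ of $f$ by $\alpha t-1$ changes the sign of every $r_m$, so an even number of such replacements changes none of them. Hillar \cite{Hillar} showed that for generic $f$ of degree $n$, exactly $2^{n-1}$ polynomials of degree $n$ share the infinite sequence of $f$. Here too, one resultant more than the number of coefficients is enough.

\begin{theorem}
Let $f$ be a generic polynomial of degree $n$. Exactly $2^{n-1}$ polynomials of degree $n$ have the same first $n+2$ cyclic resultants as $f$, and they have all their cyclic resultants in common.
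\end{theorem}
\begin{proof}
It suffices to compute the generic fiber. So let the leading coefficient and the roots $\alpha_i$ of $f$ be algebraically independent in an algebraically closed field $\Omega$. Let $g\in\Omega[t]$ have degree $n$, roots $\beta_i$, and the same $r_1,\dots,r_{n+2}$ as $f$. These resultants are non-zero. Put $x_i=(\alpha_i+1)/(\alpha_i-1)$ and $y_i=(\beta_i+1)/(\beta_i-1)$. For $2\le m\le n+2$ we have
\begin{equation*}
\prod_{i\in[n]}u_m(x_i)=\frac{r_m}{r_1^m}=\prod_{i\in[n]}u_m(y_i),\qquad u_m(x)=\frac{(x+1)^m-(x-1)^m}{2^m}.
\end{equation*}
Again each $u_m$ has a root that its predecessors lack. By Proposition \ref{prp:matching}, after renumbering, all the ratios $u_m(y_i)/u_m(x_i)$ lie in $\CC$. From $u_2=x$ and $u_3=(3x^2+1)/4$ we get $y_i=\pm x_i$, that is, $\beta_i=\alpha_i^{\pm1}$. The equation for $m=2$ says that the number of inversions is even, and $r_1$ then determines the leading coefficient of $g$. So $g$ is one of the $2^{n-1}$ distinct polynomials described before the theorem.
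\end{proof}

Finally we replace products by sums. Let $p_m=x_1^m+\cdots+x_n^m$. The next statement is Conjecture 6 of Mel\'anov\'a, Sturmfels and Winter \cite{MSW}. The case $n=2$ is due to Dvornicich and Zannier \cite{DZ03}; see also \cite{DZ09}.

\begin{theorem}
Let $M$ be a set of at least $n+1$ positive integers with $\gcd(M)=1$. Then the $p_m$, $m\in M$, generate the field of symmetric rational functions in $x_1,\dots,x_n$.
\end{theorem}
\begin{proof}
Let $\sigma$ be an automorphism of $\Omega$ over $\CC(p_m:\,m\in M)$, and put $y_i=\sigma(x_i)$. Apply Proposition \ref{prp:matching} to the span of the $t^{m-1}$, $m\in M$. After renumbering, $x_i^{m-1}\dd x_i=y_i^{m-1}\dd y_i$ for all $m\in M$ and all $i$. Dividing two of these equations shows that $y_i=\zeta_ix_i$ for a root of unity $\zeta_i$. Substituting back gives $\zeta_i^m=1$ for all $m\in M$, so $\zeta_i=1$. Thus $\sigma$ permutes the $x_i$, and we finish as in Lemma \ref{lem:criterion}.
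\end{proof}

\end{document}
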